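\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}

\title{Relatively $\Delta_3$ Categorical Linear Orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the countable linear orderings of Scott rank at most $3$, and with them the linear orderings that are relatively $\Delta_3$ categorical on a cone. Characterizations were known at the levels $\Delta_1$ and $\Delta_2$, but at the level $\Delta_3$ only for special classes such as the weakly $sp$-homogeneous orderings. Our criterion is local. It forbids an interval from being imitated at one of its own ends, except in periodic sums, certain shuffle sums, and certain increasing unions of these.

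We also show that the set of computable linear orderings of Scott rank at most $3$ is $\Pi^0_6$ complete, and we identify the effectiveness condition that separates our characterization from its lightface version.
\end{abstract}

\maketitle

\section{Introduction}

Our goal is to determine which linear orderings lie at the third level of the categoricity hierarchy. A countable structure is \emph{relatively $\Delta_n$ categorical} if any two of its copies $\A$ and $\B$ have an isomorphism computable from $(\A\oplus\B)^{(n-1)}$. If a fixed extra oracle is allowed, we add the words \emph{on a cone}. This second notion is the structural content of the first. It holds exactly when, over finitely many parameters, all automorphism orbits are definable by infinitary $\Sigma_n$ formulas \cite{AKMS,Chi}. The \emph{Scott rank} of a structure is the least $\alpha$ such that all orbits are $\Sigma_\alpha$ definable without parameters. In particular, having Scott rank at most $3$ is the same as having a $\Pi_4$ Scott sentence \cite{Mon15}.

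For linear orderings, the first two levels have long been understood. Goncharov and Dzgoev \cite{GD} and Remmel \cite{Rem} showed that the first level consists of the orderings with finitely many successivities. McCoy \cite{McC03} described the second level in terms of finite separated sums of finite orderings, $\omega$, $\omega^*$, $\omega+\omega^*$ and $n\cdot\eta$.

The third level has remained open. McCoy \cite{McC02} showed that it contains every shuffle sum of finite blocks, and argued that it would be hard to describe in full. The strongest result so far is due to Calvert, Cenzer, Gonzalez, Harizanov and Ng \cite{CCGHN}. They list the ``forbidden arrangements'' that keep a weakly $sp$-homogeneous ordering from being relatively $\Delta_3$ categorical, and they take the view that further progress must come from special classes. The orderings they treat have Hausdorff rank at most $2$, while orderings of Scott rank $3$ can have any countable Hausdorff rank.

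We give a characterization by forbidden arrangements that applies to all countable linear orderings. Here is an informal account of the terms, which are defined in Sections \ref{sec:patterns} and \ref{sec:class}.
\begin{itemize}
\item A \emph{pattern} is a finite word that prescribes the sizes of some blocks and bounds the sizes of the blocks between them.
\item For $1\le n\le\infty$, an \emph{$n$-cell} is a maximal interval in which any two blocks are separated by blocks of bounded size, only finitely many of them of size at least $n$. An \emph{$n$-segment} is an interval of $n$-cells that avoids the ends of the ordering and has no block of size greater than $n$.
\item A \emph{germ} is a side of a cut on which blocks accumulate. Its \emph{level} is the limit superior of their sizes. A germ at an end of a segment \emph{absorbs} the segment if every pattern of the segment reappears arbitrarily close to the cut on that side.
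\end{itemize}
Three kinds of interval give rise to harmless absorption. A \emph{periodic} cell has the form $D\cdot\zeta$. A \emph{separated} shuffle is a shuffle sum of cells that can be told apart by patterns. A \emph{tower} is an increasing union of $\zeta$-multiples and shuffle sums in which one pattern marks the copies of the bottom block. Our main theorem says that there are no others.

\begin{theorem}\label{thm:main}
A countable linear ordering with endpoints has Scott rank at most $3$ if and only if, whenever a germ $G$ of level $n$ absorbs an $n$-segment $J$, one of the following holds.
\begin{enumerate}
\item $J$ is a single $n$-cell and contains a neighborhood of $G$. It is periodic if $n<\infty$, and a tower if $n=\infty$.
\item No neighborhood of $G$ lies in a single $n$-cell, and some separated $n$-shuffle contains both $J$ and a neighborhood of $G$.
\end{enumerate}
A countable linear ordering is relatively $\Delta_3$ categorical on a cone if and only if it can be written as $L_0+1+L_1+\cdots+1+L_r$, where each $1+L_i+1$ satisfies this condition.
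\end{theorem}

A pair $(G,J)$ that violates the condition is a \emph{forbidden arrangement}. For example, a tail of $\omega^2$ is absorbed by its own right end, and the middle point of $2\cdot\eta+1+\eta$ is absorbed by the germ on its right. The shuffle sum $Sh(\{\omega,\zeta\})$ is not separated, and a copy of $\omega\cdot\eta$ is absorbed by an adjacent germ with arbitrarily large finite blocks. The last two examples are among the arrangements found in \cite{CCGHN}.

The proof also describes how automorphisms act. An \emph{orbital} is the convex hull of an orbit.

\begin{theorem}\label{thm:orbitals}
Let $L$ be a linear ordering with endpoints and of Scott rank at most $3$. Every orbital of blocks of $L$ is a single block, a periodic cell, a separated shuffle, or a tower.
\end{theorem}

One reason given in \cite{CCGHN} to doubt that such a theorem exists is the statement in \cite{GR} that the Friedman--Stanley embedding takes structures of Scott rank $1$ to orderings of Scott rank $3$. We explain in Remark \ref{rem:FS} that the embedding in fact always produces Scott rank at least $4$.

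The next theorem measures how simple any characterization can be.

\begin{theorem}\label{thm:index}
The set $\{e: L_e \text{ has Scott rank at most } 3\}$ is $\Pi^0_6$ complete. Hardness holds already for orderings whose blocks have size at most $4$.
\end{theorem}

Theorem \ref{thm:main} is a boldface statement. Without the extra oracle, a computable ordering is relatively $\Delta_3$ categorical exactly when it has the form above and $0''$ can find the patterns that define its orbits (Proposition \ref{prop:light}). This second condition cannot be dropped (Corollary \ref{cor:light}). We do not treat plain $\Delta^0_3$ categoricity, where only computable copies are considered.

Several of our tools are inherited. Patterns are a form of Montalb\'an's description of the $2$-back-and-forth types of linear orderings \cite{Mon12}. The idea of forbidding local arrangements, detected by moving a tuple into a neighboring interval, comes from \cite{CCGHN}. Orbitals and pointwise maxima of automorphisms are standard in the theory of ordered permutation groups \cite{Hol}. Shuffles, $\zeta$-sums and their limits also appear in the coding trees of Campero-Arena and Truss \cite{CT}. The use of discrete families of sets in Section \ref{sec:index} goes back to Selivanov and Goncharov \cite{Sel,Gon}.

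The paper has four further sections. In Section \ref{sec:patterns}, we translate $\Sigma_3$ definability into the language of patterns. In Section \ref{sec:class}, we prove Theorems \ref{thm:main} and \ref{thm:orbitals}. Section \ref{sec:index} contains the index set calculation. In Section \ref{sec:cat}, we apply the classification to computable orderings and to scattered orderings.

\section{Patterns and Back-and-Forth Relations}\label{sec:patterns}

In this section we reduce the question of Scott rank to a combinatorial question about blocks.

From now on, $L$ is a countable linear ordering with a first and a last element. Nothing is lost, since $K$ has Scott rank at most $3$ if and only if $1+K+1$ does. A \emph{block} is a class of the relation of being finitely far apart. We write $W=Bk(L)$ for the ordering of the blocks and use $x,y,z$ for its members. Each block is finite or has type $\omega$, $\omega^*$ or $\zeta$. Its size $|x|$ is a positive integer or $\infty$, and an \emph{$n$-block} is a block of finite size $n$. The first and last members of $W$ are the \emph{end blocks}. A \emph{chain} is a finite convex subset of a linear ordering.

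Isomorphisms between convex subsets of $W$ are required to preserve the order types of blocks. Thus they are the maps induced by isomorphisms of the underlying intervals of $L$. We extend automorphisms of convex subsets to $W$ by the identity.

We use the following standard facts about the back-and-forth relation $\le_2$.

\begin{lemma}[{\cite[Chapter 15]{AK}}]\label{lem:AK}
If $(L,\bar b)\le_2(L',\bar b')$, then every $\Pi_2$ formula true of $\bar b$ is true of $\bar b'$. For increasing tuples, this relation holds if and only if $I\le_2 I'$ for all corresponding intervals $I$ and $I'$ cut out by the tuples. Finally, $I\le_2 I'$ if and only if for every finite $S'\subseteq I'$ there is an $S\subseteq I$ of the same size such that each finite interval cut out by $S'$ is at least as large as the corresponding interval cut out by $S$.
\end{lemma}

\begin{definition}
Let $x<y$ be blocks. The \emph{width} $\ell(x,y)=\ell(y,x)$ is $\infty$ if $x$ has no last element or $y$ has no first element. Otherwise there are blocks strictly between $x$ and $y$, and $\ell(x,y)$ is the supremum of their sizes.
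\end{definition}

For $x<y<z$ we have
\begin{equation}\label{eq:width}
\ell(x,z)=\max\{\ell(x,y),\,|y|,\,\ell(y,z)\}.
\end{equation}

\begin{definition}
A \emph{pattern} of a convex set $J\subseteq W$ is a pair $(F,k)$, where $F\subseteq J$ is finite and nonempty and $k\ge1$. An \emph{occurrence} of it is a strictly increasing map $f:F\to W$ such that:
\begin{enumerate}
\item if $x$ is finite, then $|f(x)|=|x|$;
\item if $x$ is infinite, then $|f(x)|\ge k$, and $f(x)$ has a first (last) element whenever $x$ does;
\item $\ell(f(x),f(y))\le\ell(x,y)$ for all $x<y$ in $F$.
\end{enumerate}
The pattern \emph{occurs in} a set if some occurrence has its image in that set. A \emph{match} is an occurrence for which $F$ contains the end blocks and $f$ fixes them. A pattern containing the end blocks \emph{pins} $E\subseteq F$ if each of its matches agrees on $E$ with an automorphism of $W$.
\end{definition}

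By \eqref{eq:width}, it is enough to check (3) for consecutive members of $F$. Patterns are directed by enlarging $F$ and $k$, and an occurrence of a larger pattern restricts to an occurrence of a smaller one. Occurrences also compose: if $f$ is an occurrence of $(F,k)$ and $g$ is an occurrence of a pattern at least as large as $(f(F),k)$, then $gf$ is an occurrence of $(F,k)$.

Suppose that $F$ contains the end blocks. A \emph{display} of $(F,k)$ is an increasing tuple $\bar b$ from $L$ that consists of one chain from each $x\in F$. The chain is all of $x$ if $x$ is finite. Otherwise it has length $k$ and includes the endpoint of $x$, if there is one. Let $\theta_{\bar b}(\bar v)$ be the computable $\Pi_2$ formula that says the following.
\begin{itemize}
\item $\bar v$ is increasing, and its first and last entries are the endpoints of the ordering.
\item The entries that correspond to $x\in F$ form a chain. This chain has no immediate predecessor if $x$ has a first element, and no immediate successor if $x$ has a last element.
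\item For consecutive $x<y$ in $F$, infinitely many points lie between the two chains. If $\ell(x,y)=m<\infty$, then these points include no chain of length $m+1$.
\end{itemize}
Every solution of $\theta_{\bar b}$ in $L$ induces a match of $(F,k)$, and every match arises in this way. A \emph{pattern formula} is a formula $\exists\bar v\,(\theta_{\bar b}(\bar v)\wedge\bigwedge_i u_i=v_{j_i})$, where $\bar b$ is a display in some linear ordering. Pattern formulas are $\Sigma_3$, and they can be listed computably.

Call $F$ \emph{saturated} if, whenever $x<y$ are consecutive in $F$ and $\ell(x,y)=m<\infty$, there are infinitely many $m$-blocks between $x$ and $y$. Every finite set extends to a saturated one. Indeed, if there are only finitely many such $m$-blocks, we add them, and the new gaps have smaller width.

\begin{lemma}\label{lem:display}
Let $\bar b$ be a display of $(F,k)$, where $F$ is saturated. If $\bar b'$ satisfies $\theta_{\bar b}$ in a linear ordering $L'$, then $(L,\bar b)\le_2(L',\bar b')$.
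\end{lemma}

\begin{proof}
Empty intervals correspond to empty intervals. Let $I$ and $I'$ be the infinite intervals between the chains for consecutive $x<y$ in $F$, and let $S'\subseteq I'$ be finite. After filling in the finite intervals that it cuts out, we may assume that $S'$ is a union of chains with infinite gaps between them. It is enough to place chains of the same lengths in $I$, in the same order, so that an initial or final chain of $I'$ goes to an initial or final chain of $I$.

If $I'$ has a first element, then $x$ has no last element, so $I$ begins with $\omega$ and an initial chain can be copied. Final chains are symmetric. If $\ell(x,y)=\infty$, then the rest of $I$ contains arbitrarily long chains, and the remaining chains fit into one of them. If $\ell(x,y)=m<\infty$, then the remaining chains have length at most $m$, and they fit into the infinitely many $m$-blocks of $I$.
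\end{proof}

\begin{proposition}\label{prop:pin}
$L$ has Scott rank at most $3$ if and only if every finite $E\subseteq W$ is pinned by some pattern. In that case every orbit is defined by a pattern formula.
\end{proposition}

\begin{proof}
Suppose that $L$ has Scott rank at most $3$. Let $\bar a$ contain one point from each block of $E$, and choose witnesses for a $\Sigma_3$ definition of the orbit of $\bar a$. Take a display $\bar b$ of a saturated pattern that includes $\bar a$ and the witnesses. By Lemmas \ref{lem:AK} and \ref{lem:display}, in any solution of $\theta_{\bar b}$ the entries corresponding to $\bar a$ are automorphic to $\bar a$. So the pattern pins $E$.

Conversely, let $\bar a$ be any tuple and let $E$ be its set of blocks. Take a pattern that pins $E$, with $k$ so large that some display $\bar b$ includes $\bar a$. A solution of $\theta_{\bar b}$ induces a match, which agrees on $E$ with an automorphism of $W$. Lift it to $L$. In each block of $E$ not of type $\zeta$, the chain contains an endpoint, so the lift sends it to the corresponding chain of the solution. In the blocks of type $\zeta$ we arrange the same by a translation. So the associated pattern formula defines the orbit of $\bar a$.
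\end{proof}

\section{Classifying the Linear Orderings of Scott Rank at Most 3}\label{sec:class}

We first define the terms in Theorem \ref{thm:main}, and then prove its two directions.

\subsection{Cells, germs and arrangements}

Let $1\le n\le\infty$.

\begin{definition}
Blocks $x<y$ lie in the same \emph{$n$-cell} if $\ell(x,y)<\infty$ and only finitely many blocks between them have size at least $n$. An $n$-cell is \emph{free} if it contains no end block and no block of size greater than $n$. An \emph{$n$-segment} is a nonempty convex union of free $n$-cells. An \emph{$n$-ball} is a maximal nonempty convex set of blocks of size at most $n$.
\end{definition}

By \eqref{eq:width}, the $n$-cells partition $W$ into convex sets. An infinite block can only be the first or last block of its cell. The $1$-cells are the single blocks, and the only $\infty$-ball is $W$.

A finite set is \emph{$n$-linked} if its consecutive members have width less than $n$. We use the following facts constantly.
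\begin{enumerate}
\item[(L1)] Every finite subset of an $n$-cell extends to an $n$-linked subset. The image of an $n$-linked pattern under an occurrence is $n$-linked, and so lies in one $n$-cell.
\item[(L2)] For finite $n$, an $n$-linked set contains every block of size at least $n$ in its convex hull. Hence, when $k\ge n$, an occurrence maps these blocks, in order, onto the blocks of size at least $n$ in the hull of its image.
\end{enumerate}

\begin{definition}
A \emph{germ} $G$ is a cut of $W$ together with one of its two sides, where that side is nonempty and has no block next to the cut. A \emph{neighborhood} of $G$ is a nonempty convex subset of that side which reaches the cut. The \emph{level} of $G$ is the least $n\le\infty$ such that some neighborhood has no block of size greater than $n$.

A germ $G$ of level $n$ \emph{absorbs} an $n$-segment $J$ if its cut is one of the two ends of $J$ and every pattern of $J$ occurs in every neighborhood of $G$. The germ may lie on either side of that end.
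\end{definition}

If $G$ has finite level $n$, then each neighborhood contains infinitely many $n$-blocks. If $G$ has level $\infty$, then no neighborhood has a finite bound on its block sizes. In both cases the cut of $G$ does not split an $n$-cell.

\begin{lemma}\label{lem:drag}
Let $G$ be a germ of level $n$, and let $(F,k)$ be an $n$-linked pattern. Every neighborhood $N$ of $G$ contains a neighborhood $N'$ such that each occurrence of $(F,k)$ that meets $N'$ lies in $N$.
\end{lemma}

\begin{proof}
By (L1), an occurrence does not cross the cut. If it meets $N'$ and leaves $N$, then all of $N\setminus N'$ lies strictly between two of its blocks. For finite $n$, this is impossible once $N\setminus N'$ contains more than $|F|$ many $n$-blocks. For $n=\infty$, it is impossible once $N\setminus N'$ contains a block larger than all the widths in $F$.
\end{proof}

We now describe the three kinds of interval in which absorption is allowed.

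\begin{definition}
For finite $n$, a free $n$-cell is \emph{periodic} if its $n$-blocks form a sequence $(c_i)_{i\in\mathbb Z}$ and there is a $p>0$ with $[c_i,c_{i+1}]\cong[c_{i+p},c_{i+p+1}]$ for all $i$.
\end{definition}

Such a cell has the form $[c_0,c_p)\cdot\zeta$. If $p$ is least, then its automorphisms shift the $c_i$ by exactly the multiples of $p$.

\begin{definition}
An \emph{$n$-shuffle} is an $n$-segment $H$ whose $n$-cells are densely ordered without endpoints, with each isomorphism type of cell in $H$ appearing between any two cells. It is \emph{separated} if:
\begin{enumerate}
\item[(S1)] each cell of $H$ has a pattern that occurs in no cell of $H$ of another isomorphism type;
\item[(S2)] some pattern of $H$ occurs in no single cell of $H$.
\end{enumerate}
\end{definition}

Condition (S2) follows from (S1) when there are at least two types. An $n$-shuffle $H$ is the shuffle sum of its cell types. So the part of $H$ between two cells is isomorphic to $H$, and any finitely many isomorphisms between cells that respect their order extend to an automorphism of $H$. Two $n$-shuffles that meet have the same cell types. Hence the union of the separated $n$-shuffles containing a given cell, if there are any, is again a separated $n$-shuffle. These maximal ones are pairwise disjoint.

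\begin{definition}
An $\infty$-cell $C$ is a \emph{tower} if it is the union of convex sets $\{z\}=O_0\subseteq O_1\subseteq\cdots$ with the following properties.
\begin{enumerate}
\item Each $O_{j+1}$ has the form $(A_j+O_j+B_j)\cdot\zeta$ or $Sh(\{A_j+O_j+B_j\}\cup\mathcal S_j)$, with $O_j$ itself as one of the indicated copies.
\item Let $Z_0=\{z\}$, and let $Z_{j+1}$ be the union of the copies of $Z_j$ in the indicated copies of $O_j$. Then $C$ has a pattern containing $z$ all of whose occurrences in $C$ send $z$ into $\bigcup_j Z_j$.
\end{enumerate}
We call $z$ the \emph{base} of the tower.
\end{definition}

By induction on $j$, each member of $Z_j$ is the image of $z$ under an automorphism of $O_j$. For an example, let $z$ be a $2$-block, let $O_{j+1}=(\eta+O_j+\eta+(j+3))\cdot\zeta$, and use the pattern consisting of $z$ alone.

\subsection{The condition is necessary}

An \emph{orbital} of a convex set $X\subseteq W$ is the convex hull of an orbit of $\mathrm{Aut}(X)$. The orbitals partition $X$, and every orbit is cofinal and coinitial in its orbital. An orbital with more than one block has no first or last block.

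The next lemma lets us move the part of a pattern that lies in a segment.

\begin{lemma}\label{lem:slide}
Let $J$ be an $n$-segment, and let $X$ be the $n$-ball containing it. Suppose that $F$ contains the end blocks and meets $J$. Let $u$ and $v$ be the members of $F$ immediately below and above $J$. Then any occurrence $f$ of $(F\cap J,k)$ in $X\cap(u,v)$ extends by the identity to a match of $(F,k)$.
\end{lemma}

\begin{proof}
By symmetry, we need only check that $\ell(u,f(y))\le\ell(u,y)$, where $y=\min(F\cap J)$. Since $u$ and $y$ lie in different $n$-cells, $\ell(u,y)\ge n$. Suppose that this width is finite. Then $n$ is finite, $u$ has a last element, and $f(y)$ is finite. Every block between $u$ and $f(y)$ lies either between $u$ and $y$ or in $X$. The inequality follows.
\end{proof}

\begin{lemma}\label{lem:periodic}
Let $n$ be finite, $X$ an $n$-ball, and $C$ an $n$-cell. If some automorphism of $C\cap X$ moves an $n$-block, then $C$ is periodic.
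\end{lemma}

\begin{proof}
The $n$-blocks of $C\cap X$ are ordered like an interval of $\mathbb Z$, and the automorphism acts on them by a nonzero translation. So they have type $\zeta$. By the definition of a cell, they are cofinal and coinitial in $C$. Hence $C$ is free and periodic.
\end{proof}

For the rest of this subsection, assume that $L$ has Scott rank at most $3$. By Proposition \ref{prop:pin}, every finite set of blocks is pinned.

\begin{lemma}\label{lem:shuffle}
If an orbital $H$ of an $n$-ball $X$ meets two $n$-cells, then $H$ is a separated $n$-shuffle.
\end{lemma}

\begin{proof}
Let $x\in H$ lie in the cell $C$. Some $g\in\mathrm{Aut}(X)$ moves $x$ out of $C$, and then $C$ lies between $g^{-1}(x)$ and $g(x)$. So $H$ is an $n$-segment with no first or last cell.

Let $x<y$ lie in different cells of $H$, and let $h\in\mathrm{Aut}(X)$ satisfy $h(y)\ge y$. We claim that $(x,y)$ and $(x,h(y))$ are automorphic. Replacing $h$ by its pointwise maximum with the identity, we may assume that $h$ moves no block down. Let $(F,k)$ pin $\{x,y\}$. Define $f$ on $F$ to be the identity below the cell of $y$, and $h$ elsewhere. Only one gap $(u,v)$ of $F$ can change its width, and $x\le u<v\le y$. We have $\ell(u,v)\ge n$, since $u$ and $v$ lie in different cells. We have $\ell(u,h(v))\le n$, since both blocks lie in $X$. So $f$ is a match, which proves the claim.

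Given any cell $D$ of $H$, we can choose $h$ so that an automorphic image of $D$ lies strictly between the cells of $x$ and $h(y)$. By the claim, a copy of $D$ lies strictly between the cells of $x$ and $y$. Thus $H$ is an $n$-shuffle.

For (S1), let $(F,k)$ pin a block $x$ of the cell $C$, and suppose that $(F\cap C,k)$ occurs in a cell $D$ of $H$. By density, we may assume that $D$ lies above $C$ and below all members of $F$ above $C$. By Lemma \ref{lem:slide}, some match sends $x$ into $D$. So some automorphism does, and $C\cong D$.

For (S2), let $(F,k)$ pin two blocks from different cells of $H$. If $(F\cap H,k)$ occurred in a single cell of $H$, then by Lemma \ref{lem:slide} some automorphism would send both blocks into that cell. This is impossible.
\end{proof}

\begin{lemma}\label{lem:tower}
Let $C$ be an $\infty$-cell with more than one block and with no finite bound on its block sizes. If $C$ is an orbital of itself, then $C$ is a tower.
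\end{lemma}

\begin{proof}
The cell $C$ has no first or last block, so it is free and its blocks are finite. Fix $z\in C$, let $Z$ be its orbit under $\mathrm{Aut}(C)$, and let $(F,k)$ pin $\{z\}$. By Lemma \ref{lem:slide}, every occurrence of $(F\cap C,k)$ in $C$ sends $z$ into $Z$. It remains to find sets $O_j$ of the required form with $Z_j=Z\cap O_j$.

For $m\ge|z|$, let $X_m$ and $C_m$ be the $m$-ball and the $m$-cell of $z$, and put $X_{|z|-1}=\{z\}$. Then
\[X_{m-1}\subseteq C_m\cap X_m\subseteq X_m,\]
and an automorphism that sends $z$ into one of these sets preserves that set. Write $Y^*$ for the convex hull of $Z\cap Y$. The sets $X_{m-1}^*\subseteq(C_m\cap X_m)^*\subseteq X_m^*$ form an increasing sequence with union $C$, and none of them equals $C$. Delete repetitions to obtain the $O_j$. There are two kinds of step.

Suppose that $O_j=X_{m-1}^*$ and $O_{j+1}=(C_m\cap X_m)^*$ differ. Then an automorphism of $C_m\cap X_m$ moves $z$ out of $X_{m-1}$, so it moves an $m$-block. By Lemma \ref{lem:periodic}, $O_{j+1}=C_m=D\cdot\zeta$, where $D=[c_0,c_p)$ contains $z$ and $p$ is least. An automorphism that keeps $z$ in $D$ fixes all the $c_i$, so $Z\cap D=Z\cap O_j$.

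Suppose instead that $O_j=(C_m\cap X_m)^*$ and $O_{j+1}=X_m^*$ differ. Then the orbital $X_m^*$ of $X_m$ meets two $m$-cells. By Lemma \ref{lem:shuffle}, it is a shuffle sum with $D=C_m$ as a summand. Again $Z\cap D=Z\cap O_j$.

In both cases the automorphisms of $O_{j+1}$ permute the summands, and they can carry $D$ to any summand isomorphic to it. So $Z\cap O_{j+1}$ is the union of the copies of $Z\cap O_j$ in these summands. By induction, $Z_j=Z\cap O_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orbitals}]
Let $H$ be an orbital of $W$ with more than one block, and let $n$ be the supremum of its block sizes. Then $H$ is an orbital of the $n$-ball containing it. If $H$ meets two $n$-cells, we apply Lemma \ref{lem:shuffle}. Otherwise $H$ lies in one $n$-cell $C$, and every automorphism preserves $C$. If $n$ is finite, then some $n$-block of $H$ is moved. So $C$ is periodic by Lemma \ref{lem:periodic}, and $H=C$. If $n=\infty$, then block sizes are unbounded toward both ends of $H$. So $H=C$, and Lemma \ref{lem:tower} applies.
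\end{proof}

\begin{proposition}\label{prop:nec}
If $L$ has Scott rank at most $3$, then it has no forbidden arrangement.
\end{proposition}

\begin{proof}
Let the germ $G$ of level $n$ absorb $J$. The $n$-ball $X$ containing $J$ contains a neighborhood of $G$. Given a finite $E\subseteq J$, let $(F,k)$ pin $E$. The pattern $(F\cap J,k)$ occurs in arbitrarily small neighborhoods of $G$, and Lemma \ref{lem:slide} applies to these occurrences. Therefore:
\begin{equation}\label{eq:move}
\text{any finite $E\subseteq J$ can be sent into any neighborhood of $G$ by $\mathrm{Aut}(X)$.}
\end{equation}
It follows that a single orbital $H$ of $X$ contains $J$ and a neighborhood of $G$. If no neighborhood of $G$ lies in one $n$-cell, then $H$ meets two cells, and Lemma \ref{lem:shuffle} gives alternative (2).

Suppose that a neighborhood of $G$ lies in the $n$-cell $C$. By \eqref{eq:move}, $J$ is a single cell. If $J\ne C$, then $H$ meets two adjacent cells, contrary to Lemma \ref{lem:shuffle}. So $J=C$, and \eqref{eq:move} shows that $C$ is an orbital of itself. It contains an $n$-block if $n$ is finite, and its block sizes are unbounded if $n=\infty$. Lemma \ref{lem:periodic} or Lemma \ref{lem:tower} now gives alternative (1).
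\end{proof}

\subsection{The condition is sufficient}

We now correct a match by automorphisms, one level at a time, until it becomes the identity on a given finite set.

Let $X$ be an $n$-ball. An \emph{$X$-match} is a match of a pattern $(F,k)$ that sends some block of $F\cap X$ into $X$. It then sends all of $F\cap X$ into $X$. Composites of $X$-matches are $X$-matches. If $f$ is an $X$-match and $g\in\mathrm{Aut}(X)$, then $gf$ is an $X$-match of the same pattern.

We say that \emph{all large $X$-matches} have a property if it holds for every $X$-match of every sufficiently large pattern. Finitely many such statements can be combined. Our properties depend only on the values of $f$ on a fixed finite set, and patterns are understood to contain that set and the end blocks. So if such a statement fails, then every pattern has an $X$-match without the property.

\begin{proposition}\label{prop:suff}
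Suppose that $L$ has no forbidden arrangement. Let $1\le n\le\infty$, let $X$ be an $n$-ball, and let $E\subseteq X$ be finite and nonempty. Then all large $X$-matches agree on $E$ with an automorphism of $X$.
\end{proposition}

\begin{proof}
We assume the result for all smaller $n$. In this proof, cells, shuffles and linked sets are taken with respect to $n$.

\begin{claim}\label{cl:anchor}
If a cell $C$ meets $X$ and is not free, then some $z\in C$ is fixed by all large $X$-matches.
\end{claim}

\begin{proof}
If $C$ contains an end block, we take that block. Otherwise $n$ is finite and $C$ contains a block of size greater than $n$. Fix $x\in C\cap X$, and let $z$ be such a block with no other between it and $x$. Then $\ell(z,x)\le n$. For large $f$ we have $|f(z)|>n$, $\ell(f(z),f(x))\le n$ and $f(x)\in X$. So $z$ and $f(z)$ are both the block next to $X$ on the same side.
\end{proof}

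The next claim is the heart of the proof. It shows that a block which can always be moved far away produces an absorbed segment.

\begin{claim}\label{cl:confine}
Let $x\in X$ lie in the cell $C$. Let $K$ be the maximal separated shuffle containing $C$ if there is one, and let $K=C$ otherwise. Then all large $X$-matches satisfy $f(x)\in K$.
\end{claim}

\begin{proof}
If $C$ is not free, this follows from Claim \ref{cl:anchor} and (L1). Suppose that $C$ is free and the claim fails. By symmetry, we may assume that every pattern has an $X$-match with $f(x)>K$. Put
\[Y=\{y\in W:\text{every pattern has an $X$-match with } f(x)\ge y\}.\]
This is an initial segment of $W$ that contains $K$ and omits the last block. Let $\gamma$ be the cut above $Y$, and let $J$ consist of $C$ and the members of $Y$ above $C$. Note that $J\subseteq X$. We first prove the following.

\smallskip
\noindent $(*)$ \emph{Let $Q$ be a final segment of $W$. If all large $X$-matches have $f(x)\notin Q$, then for each $y\in J$, all large $X$-matches have $f(y)\notin Q$.}
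\smallskip

Take a pattern $(F,k)$ with no $X$-match sending $x$ into $Q$. Since $y\in Y$, it has an $X$-match $h$ with $h(x)\ge y$. If $f$ is an $X$-match of a pattern at least as large as $(h(F)\cup\{y\},k)$, then $fh$ is an $X$-match of $(F,k)$. So $fh(x)\notin Q$. Since $f(y)\le fh(x)$, this proves $(*)$.

\emph{Case 1: all large $X$-matches have $f(x)\in Y$.} Then $Y$ has a member above $K$. By $(*)$, all large $X$-matches send any given finite subset of $J$ into $Y$. The set $Y$ has no greatest member $y$, since otherwise a large match with $f(x)\ge y$ would have $f(y)>y$. So the left side of $\gamma$ is a germ $G$. We can choose large matches with $f(x)$ as close to $\gamma$ as we like, so every pattern of $[x,\gamma)$ occurs in every neighborhood of $G$.

The interval $[x,\gamma)$ lies in $X$ and meets two cells. Hence it contains an $n$-block if $n$ is finite, and it has no finite bound on its block sizes if $n=\infty$. It follows that $G$ has level $n$, and so $J$ is an $n$-segment. A pattern of $J$ may also have blocks in $C$ below $x$. We link these to $x$ and apply Lemma \ref{lem:drag}. Thus $G$ absorbs $J$. Since $J$ is not a single cell, it lies in a separated shuffle. Then $J\subseteq K$, although $J$ has a member above $K$. This is a contradiction.

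\emph{Case 2: every pattern has an $X$-match with $f(x)\notin Y$.} For each $b\notin Y$, all large $X$-matches have $f(x)<b$. So $W\setminus Y$ has no least member, and the right side of $\gamma$ is a germ $G$. It has a neighborhood in $X$, so its level is at most $n$. By $(*)$, all large $X$-matches send any given finite subset of $J$ below any given $b\notin Y$. Hence every pattern of $[x,\gamma)$ occurs in every neighborhood of $G$.

Suppose that some neighborhood $N$ of $G$ had only blocks of size at most $m<n$. Then the same would hold for $[x,\gamma)$, so $\ell(x,b)\le m$ for $b\in N$. This would give $b\in C\subseteq Y$, which is false. So $G$ has level $n$. As in Case 1, $J$ is an $n$-segment and $G$ absorbs it. Since $G$ lies outside $J$, some separated shuffle contains $J$ and a neighborhood of $G$. Then $K\not\subseteq Y$, a contradiction.
\end{proof}

\begin{claim}\label{cl:cells}
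For all large $X$-matches $f$, there is a $g\in\mathrm{Aut}(X)$ such that $gf(y)$ lies in the cell of $y$ for every $y\in E$.
\end{claim}

\begin{proof}
Cells that lie in no separated shuffle are handled by Claim \ref{cl:confine}. Let $H$ be a maximal separated shuffle, and let $C_1<\cdots<C_r$ be its cells that meet $E$. For each $i$, take a linked pattern of $C_i$ that contains $E\cap C_i$ and witnesses (S1). By Claim \ref{cl:confine} and (L1), a large $X$-match sends it into a single cell $C_i'$ of $H$. So $C_i'\cong C_i$.

The part of $H$ between $C_i$ and $C_{i+1}$ is isomorphic to $H$. By (S2), it has a pattern that occurs in no single cell of $H$. Including these patterns as well, we obtain $C_1'<\cdots<C_r'$. So some automorphism of $H$ sends each $C_i'$ to $C_i$. We combine these automorphisms for the finitely many $H$ that meet $E$.
\end{proof}

\begin{claim}\label{cl:inside}
Let $C$ be a cell that meets $E$. There is an integer $0\le m<n$ with the following property. For all large $X$-matches $f$ with $f(E\cap C)\subseteq C$, there is a $g\in\mathrm{Aut}(C\cap X)$ such that each $y\in E\cap C$ is either fixed by $gf$ or lies in the same $m$-ball as $gf(y)$.
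\end{claim}

\begin{proof}
By (L1), we may assume that $f$ sends any given finite subset of $C$ into $C$.

\emph{First let $n$ be finite}, and take $m=n-1$. It is enough to find a block $z\in C$ such that $g$ can always be chosen with $gf(z)=z$. Indeed, link $z$ with $E\cap C$. By (L2), $gf$ fixes all blocks of size at least $n$ in the linked set. Any other $y\in E\cap C$ has width less than $n$ from one of these fixed blocks or from $z$, and so does $gf(y)$, on the same side. So $y$ and $gf(y)$ lie in the same $(n-1)$-ball.

If $C$ is not free, Claim \ref{cl:anchor} provides $z$. If $C$ is free and has no $n$-block, then it lies in one $(n-1)$-ball and there is nothing to prove. Otherwise, list the $n$-blocks of $C$ as $c_i$, where $i$ ranges over an interval of $\mathbb Z$ containing $0$. If all large $X$-matches with $f(c_0)\in C$ fix $c_0$, we take $z=c_0$.

If not, we may assume by symmetry that every pattern has an $X$-match with $f(c_0)=c_s$ for some $s>0$. By (L2), such shifts add under composition, so $s$ can be taken arbitrarily large. Hence the right end of $C$ is a germ of level $n$, and it absorbs $C$ by Lemma \ref{lem:drag}. Therefore $C$ is periodic. Let $p$ be its least period. We show that for each $0<s<p$, some pattern of $C$ has no occurrence sending $c_0$ to $c_s$. By periodicity, large matches then shift $c_0$ by a multiple of $p$, and we can again take $z=c_0$.

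Suppose that this fails for some $s$. Fix $i$, and put $A=[c_i,c_{i+1}]$ and $A'=[c_{i+s},c_{i+s+1}]$. In this paragraph and the next, patterns contain the endpoints of these intervals and occurrences send endpoints to endpoints. By (L2), every pattern of $A$ occurs in $A'$. Shifting $p-1$ more times and using periodicity, we see that every pattern of $A'$ occurs in $A$. The interior of $A$ is an $(n-1)$-ball, and an occurrence in $A$ of a pattern of $A$ extends by the identity to a match. By the inductive hypothesis, every finite subset of $A$ therefore lies in a pattern of $A$ whose occurrences in $A$ all agree on that subset with an automorphism of $A$. The same holds for $A'$.

We choose finite sets $E_0,E_2,\ldots$ exhausting $A$ and $E_1,E_3,\ldots$ exhausting $A'$. Along with them we choose patterns $F_j\supseteq E_j$ with the property just described, and occurrences $f_j$ of $F_j$ in the other interval, with $f_j(F_j)\subseteq E_{j+1}$. The composite $f_{j+1}f_j$ is an occurrence of $F_j$ in its own interval. So when we choose $f_{j+1}$, we may compose it with an automorphism to make $f_{j+1}f_j$ the identity on $E_j$. Then $f_{j+2}$ agrees with $f_j$ on $E_j$, and the union of the maps $f_{2j}{\restriction}E_{2j}$ is an isomorphism from $A$ onto $A'$. Since $i$ was arbitrary, $s$ is a period. This contradicts the choice of $p$.

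\emph{Now let $n=\infty$.} We may assume that $C$ has more than one block, so it has a finite block. It is enough to find a finite $z\in C$ and an $m$ such that $g$ can always be chosen with $gf(z)$ in the $m$-ball $X_m$ of $z$. Indeed, increase $m$ so that it bounds the widths and the finite sizes in $(E\cap C)\cup\{z\}$. If $y\in E\cap C$ is finite, then $y$ and $gf(y)$ both lie in $X_m$. If $y$ is infinite and $k>m$, then $y$ and $gf(y)$ are both the block next to $X_m$ on the same side.

If $C$ contains an end block, then that block is finite and serves as $z$. Otherwise take any finite $z\in C$, and suppose that no $m$ works with $g$ the identity. By symmetry, we may assume that for every $m\ge|z|$, every pattern has a match with $f(z)\in C$ above $X_m$. Since $f(z)$ is finite, no $X_m$ contains all the finite blocks of $C$ above $z$. Hence $C$ has no last block, and its right end is a germ of level $\infty$. The blocks $f(z)$ meet every neighborhood of this germ, so it absorbs $C$ by Lemma \ref{lem:drag}. Therefore $C$ is a tower. Replace $z$ by its base. For large $f$ we have $f(z)\in\bigcup_jZ_j$, so we can choose $g$ with $gf(z)=z$.
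\end{proof}

We can now finish the proof. Apply Claim \ref{cl:cells}, and then apply Claim \ref{cl:inside} to each cell that meets $E$. This gives a fixed integer $m<n$ such that every large $X$-match $f$ has a $g\in\mathrm{Aut}(X)$ for which each $y\in E$ is fixed by $gf$ or lies in the same $m$-ball as $gf(y)$. For each of the finitely many $m$-balls $X'$ that meet $E$, the map $gf$ is an $X'$-match of the same pattern as $f$. By the inductive hypothesis, if that pattern is large enough, then $gf$ agrees on $E\cap X'$ with an automorphism of $X'$. The other members of $E$ are fixed by $gf$. So $gf$, and hence $f$, agrees on $E$ with an automorphism of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The condition is necessary by Proposition \ref{prop:nec}. If it holds, then the case $n=\infty$ of Proposition \ref{prop:suff} says that every finite set of blocks is pinned. So the Scott rank is at most $3$ by Proposition \ref{prop:pin}.

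For the last statement, recall that a structure is relatively $\Delta_3$ categorical on a cone if and only if it has Scott rank at most $3$ over some finite tuple. Both automorphisms over a tuple and the relation $\le_2$ are determined interval by interval. So a linear ordering has Scott rank at most $3$ over a tuple if and only if each interval cut out by the tuple has Scott rank at most $3$.
\end{proof}

\section{Index Sets}\label{sec:index}

In this section we prove Theorem \ref{thm:index}. As usual, $L_e$ denotes the $e$th computable linear ordering. We add endpoints when necessary.

\begin{lemma}\label{lem:upper}
The set $\{e:L_e\text{ has Scott rank at most }3\}$ is $\Pi^0_6$.
\end{lemma}

\begin{proof}
Call a pattern formula \emph{complete} in $L_e$ if all tuples that satisfy it satisfy the same pattern formulas. This is a $\Pi^0_4$ condition. If $L_e$ has Scott rank at most $3$, then every tuple satisfies a complete pattern formula by Proposition \ref{prop:pin}. Conversely, suppose that every tuple does. Pattern formulas are closed under existential quantification, so the relation of satisfying the same pattern formulas has the back-and-forth property. Hence complete formulas define orbits. The statement that every tuple satisfies a complete pattern formula is $\Pi^0_6$.
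\end{proof}

For hardness, we code families of sets into shuffles. Given $U\subseteq\omega$, let
\[C_U=4+M_0+3+M_1+3+\cdots,\]
where $M_i=Sh(\{1,2\})$ if $i\in U$ and $M_i=2\cdot\eta$ otherwise. Given a countable family $\F$ with at least two members, let
\[L_\F=1+Sh(\{C_U:U\in\F\})+1.\]
Call $\F$ \emph{discrete} if each $U\in\F$ has a finite subset that is contained in no other member of $\F$.

\begin{lemma}\label{lem:family}
If $\F$ is discrete, then $L_\F$ has Scott rank at most $3$. Otherwise $L_\F$ is not relatively $\Delta_3$ categorical on a cone.
\end{lemma}

\begin{proof}
The copies of the $C_U$ are $4$-cells, and they form a $4$-shuffle $H$. A germ of $L_\F$ is of one of three kinds.

It may have a neighborhood inside a copy of some $M_i$, and then its level is $2$. A $2$-segment with an end at its cut lies in the same copy of $M_i$, which is a separated $2$-shuffle. So no forbidden arrangement arises.

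It may lie at the right end of a copy of some $C_U$, on the inside, and then its level is $3$. There are no free $3$-cells, so it absorbs nothing.

Otherwise its level is $4$, and it has a neighborhood in $H$ but none in a single $4$-cell. Every $4$-segment lies in $H$.

So $L_\F$ has no forbidden arrangement if $H$ is separated. Suppose that $H$ is not separated. Given finitely many parameters, some convex copy of $H$ lies between two of them. It is absorbed by its own right end and lies in no separated shuffle. By Theorem \ref{thm:main}, it remains to show that $H$ is separated exactly when $\F$ is discrete.

Enlarge a pattern of $C_U$ so that it contains the $4$-block and all $3$-blocks up to one beyond its other members. An occurrence in $C_V$ sends these blocks to their counterparts, so it sends $M_i$ into $M_i$. Such an occurrence exists if and only if $V$ contains every $i$ for which the pattern has a $1$-block in $M_i$. Also, $C_U\cong C_V$ only when $U=V$. So (S1) is equivalent to discreteness, and (S2) follows from (S1).
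\end{proof}

\begin{lemma}\label{lem:copy}
From a uniformly $\Sigma^0_3$ listing of $\F$, we can uniformly obtain a computable copy of $L_\F$.
\end{lemma}

\begin{proof}
Sums and shuffle sums of uniformly computable orderings are computable. So it is enough to take a $\Sigma^0_3$ statement, written as ``some $W_{h(w)}$ is finite'', and to build $Sh(\{1,2\})$ if it is true and $2\cdot\eta$ if it is false.

We build the ordering from units, which are either \emph{pairs} of permanently adjacent points or \emph{$w$-singletons}. At stage $s$, in every gap between units and at both ends, we insert a pair and a $w$-singleton for each $w\le s$. Whenever a number enters $W_{h(w)}$, we turn every current $w$-singleton into a pair by giving it a successor. In the end the units are densely ordered without endpoints, and the pairs are dense. If every $W_{h(w)}$ is infinite, then no singleton survives. Otherwise the surviving singletons are dense.
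\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
The upper bound is Lemma \ref{lem:upper}. Cofiniteness of $\Sigma^0_3$ sets is $\Sigma^0_5$ complete. So a $\Pi^0_6$ statement can be uniformly put in the form ``every $V_e$ is cofinite'', where the $V_e$ are uniformly $\Sigma^0_3$. Let
\[U^e=\{\langle e,2i\rangle:i\in\omega\}\cup\{\langle e,2p+1\rangle:p\in V_e\},\]
\[U^e_p=\{\langle e,2p+1\rangle\}\cup\{\langle e,j\rangle\in U^e: j\le 2p\text{ or }p\in V_e\}.\]
These sets are uniformly $\Sigma^0_3$. Let $\F$ be the family of all of them.

If $p\in V_e$, then $U^e_p=U^e$. If $p\notin V_e$, then $U^e_p$ is finite and is the only member of $\F$ that contains $\langle e,2p+1\rangle$. If $V_e$ is cofinite, then for large $i$, the set $U^e$ is the only member that contains $\langle e,2i\rangle$. If $V_e$ is coinfinite, then every finite subset of $U^e$ is contained in some $U^e_p\ne U^e$. Thus $\F$ is discrete if and only if every $V_e$ is cofinite. Lemmas \ref{lem:family} and \ref{lem:copy} complete the reduction.
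\end{proof}

The proof relativizes uniformly. So the linear orderings of Scott rank at most $3$ also form a $\mathbf\Pi^0_6$ complete subset of $Mod(LO)$.

\section{Categoricity Level of Computable and Scattered Orderings}\label{sec:cat}

We first remove the extra oracle. By \cite{AKMS,Chi}, a computable structure is relatively $\Delta_3$ categorical if and only if it has a c.e.\ Scott family of computable $\Sigma_3$ formulas over finitely many parameters. In the next statement, (1) says exactly that the formulas requested in (2) exist.

\begin{proposition}\label{prop:light}
A computable linear ordering $L$ with endpoints is relatively $\Delta_3$ categorical if and only if there is a tuple $\bar p$ such that:
\begin{enumerate}
\item none of the closed intervals cut out by $\bar p$ has a forbidden arrangement;
\item given a tuple $\bar a$, the oracle $0''$ can find a pattern formula $\varphi$ such that $\varphi(\bar p,\bar u)$ defines the orbit of $\bar a$ over $\bar p$.
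\end{enumerate}
\end{proposition}

\begin{proof}
If (2) holds, then the second jump of any copy of $L$ can carry out a back-and-forth construction with these formulas.

Conversely, take a c.e.\ Scott family over $\bar p$. Condition (1) holds by Theorem \ref{thm:main}. Each formula $\theta=\theta_{\bar b}$ has a uniformly computable model $(L_\theta,\bar c)$, built as follows. Fill each gap of finite width $m$ with $m\cdot\eta$. Fill each other gap with $\zeta$, preceded by $\omega$ if the chain on the left may have a successor, and followed by $\omega^*$ if the chain on the right may have a predecessor. Then $\bar c$ is a display of a saturated pattern, and $\theta_{\bar c}=\theta$.

Given $\bar a$, use $0''$ to search for such a $\theta$, a solution of it in $L$ that includes $\bar p\bar a$, and a disjunct $\exists\bar w\,\psi(\bar p,\bar u,\bar w)$ of a formula in the Scott family. We require that the $\Pi_2$ formula $\psi$ hold in $L_\theta$ at the entries of $\bar c$ corresponding to $\bar p\bar a$, with witnesses from $\bar c$. By Lemma \ref{lem:display} applied in $L_\theta$, every solution of $\theta$ then satisfies $\psi$. So the resulting pattern formula defines the orbit. The search succeeds by Lemma \ref{lem:display} applied in $L$ to a saturated display that includes $\bar p\bar a$ and suitable witnesses.
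\end{proof}

\begin{corollary}\label{cor:light}
Some computable linear ordering has Scott rank at most $3$ and is not relatively $\Delta_3$ categorical.
\end{corollary}

\begin{proof}
For a given c.e.\ set of computable $\Sigma_3$ formulas and given parameters, being a Scott family is a $\Pi^0_4$ condition. It says that every tuple satisfies one of the formulas, and that the pairs of tuples satisfying a common formula form a back-and-forth system. So relative $\Delta_3$ categoricity has a $\Sigma^0_5$ index set. If the corollary failed, then by Lemma \ref{lem:family} the reduction in the proof of Theorem \ref{thm:index} would reduce every $\Pi^0_6$ set to this index set.
\end{proof}

For scattered orderings, the classification involves nothing but the types of the blocks. Say that something \emph{recurs} at a germ if it appears in every neighborhood.

\begin{corollary}
A countable scattered ordering with endpoints has Scott rank greater than $3$ if and only if there are a nonempty convex set $J$ of blocks, avoiding the end blocks, and a germ $G$ at an end of $J$ such that:
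\begin{enumerate}
\item every finite block size in $J$ recurs at $G$;
\item if $J$ has a block of type $\omega$, then blocks of type $\omega$ or arbitrarily large finite blocks recur at $G$;
\item the same holds for $\omega^*$.
\end{enumerate}
\end{corollary}

\begin{proof}
A gap of finite width consists of densely ordered blocks. So in a scattered ordering all widths are $\infty$, all germs have level $\infty$, and all cells are single blocks. Neither alternative of Theorem \ref{thm:main} can hold, so every absorption is forbidden. As patterns put no bounds on gaps, $G$ absorbs $J$ exactly when each one-block pattern of $J$ recurs at $G$. This is automatic for blocks of type $\zeta$, and it amounts to (1)--(3) for the other types.
\end{proof}

For example, let $f$ take positive values. The $\zeta$ representation $\sum_{i\in\omega}(\zeta+f(i))$ is never weakly $sp$-homogeneous \cite{CCGHN}. It has a single germ, and it has Scott rank at most $3$ if and only if infinitely many members of the range of $f$ are taken only finitely often.

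\begin{remark}\label{rem:FS}
Let $L_\A$ be the Friedman--Stanley ordering of an infinite structure $\A$, as defined in \cite{GR}. It is obtained from $\mathbb Q^{<\omega}$, ordered lexicographically, by replacing each string with a finite block whose size determines the length of the string. A whole subtree lies between any two blocks, so all cells are single blocks. The blocks of the nonempty strings form one orbital, because the subtrees at the first level are shuffled. This orbital is not a shuffle of blocks, since no string of length one lies between a string of length one and its children. By Theorem \ref{thm:orbitals}, $L_\A$ has Scott rank at least $4$.

The arXiv version of \cite{GR} gives the Scott rank of $L_\A$ as $2$ plus that of $\A$, which therefore fails when $\A$ has Scott rank $1$. The argument there takes the parent relation of the tree to be $\Sigma_3$ definable in $L_\A$. The match constructed in the proof of Lemma \ref{lem:shuffle} shows that it is not.
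\end{remark}

\end{document}
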